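\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Mas}{\operatorname{Mas}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title[A sharp displaceability criterion]{A sharp displaceability criterion for convex toric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

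\begin{abstract}
We determine which narrow moment fibers of a long convex toric domain in $\C^2$ are displaceable. The criterion is McDuff's midpoint rule for probes, applied after the true and spurious facets have been moved inward by half of the smaller action. As applications we (i) find an open set of non-displaceable product tori in an ellipsoid for which no quasimap potential has a critical point, (ii) displace an open set of undecided fibers of $\P(1,3,5)$, and (iii) give a negative answer to the question of Wilson and Woodward whether displaceability is detected on the canonical open cover.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A {\em probe}, as defined by McDuff \cite{mc:probes}, is a segment entering a moment polytope through a facet in an integrally transverse direction. The moment fibers over its first half are Hamiltonian displaceable. In the other direction, a fiber is non-displaceable if a Floer-theoretic potential has a critical point \cite{fooo1}, \cite{fooo2}, \cite{wo}. Wilson and Woodward \cite{ww} enlarged the supply of potentials by allowing {\em spurious} facets, that is, redundant inequalities for the polytope. The two methods still leave a gap, already for ellipsoids and weighted projective planes. The expectation recorded by Abreu-Borman-McDuff \cite{abm} is that the fibers in the gap are displaceable, and extended probes \cite{abm} and almost toric fibrations \cite{sch} have displaced many of them. In this paper we locate the exact boundary between displaceable and non-displaceable fibers for a large class of domains. In general it is given neither by probes nor by potentials.

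Normalize the symplectic form on $\C$ so that $\{|z|^2\le a\}$ has area $a$. For a bounded interval $I$ and a positive continuous concave function $h$ on $I$, let
$$ R(I,h)=\{(\mu_1,\mu_2)\in\R^2 \ | \ \mu_2\in I,\ 0\le\mu_1<h(\mu_2)\}. $$
Each $v\in\Z^2$ defines a supporting line of $R=R(I,h)$, whose affine distance from $\lambda\in R$ is
$$ l_v(\lambda)=\langle v,\lambda\rangle-\inf_{\mu\in R}\langle v,\mu\rangle . $$
For $\beta\ge0$ consider the condition
\begin{equation}\label{mid}
l_v(\lambda)-\beta>n(\lambda_1-\beta)\qquad\text{for all } v=(-n,j)\in\Z^2,\ n\ge1 .
\end{equation}
It says that $\lambda$ is less than halfway along the horizontal probe, once the facet $\mu_1=0$ and all the lines at which the probe could end have been moved inward by $\beta$. The inequalities with $n=1$ do not involve $\beta$. They turn out to be the only ones seen by the potentials.

Now take $I=[0,H)$. The {\em convex toric domain} $X\subset\C^2$ is the inverse image of $R(I,h)$ under $\Phi(z_1,z_2)=(|z_1|^2,|z_2|^2)$. We call an interior point $\lambda$, or its fiber $L_\lambda=\Phi^{-1}(\lambda)$, {\em narrow} if $H/2\le\lambda_2\le\lambda_1/2$.

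\begin{theorem}\label{main}
Let $L_\lambda$ be a narrow fiber of a convex toric domain $X$, and let $\beta=\lambda_2/2$.
\begin{enumerate}
\item If $L_\lambda$ is displaceable in $X$, then \eqref{mid} holds.
\item If \eqref{mid} holds, then $L_\lambda$ is displaceable in $X$, provided that for some integer $k$
\begin{equation}\label{room}
\beta\le\lambda_1+k(\mu-\lambda_2)\le h(\mu)\qquad\text{for all }\mu\in I .
\end{equation}
\end{enumerate}
\end{theorem}

For long domains the side conditions disappear, and the whole upper half of the polytope is classified. (In the lower half, the fibers with $\lambda_1<\inf h$ are displaced by vertical probes.)

\begin{corollary}\label{long}
Suppose that $\inf h\ge 4H$ and $\sup h\le2\inf h$. A fiber $L_\lambda$ with $\lambda_2\ge H/2$ is displaceable iff \eqref{mid} holds with $\beta=\lambda_2/2$.
\end{corollary}

\begin{example}[Ellipsoids]\label{ell}
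Let $X=\{|z_1|^2/a+|z_2|^2<1\}$ with $a\in\Z+\frac12$ and $a\ge\frac{15}2$. For $\frac12\le\lambda_2\le\frac{2a}{3a+2}$,
$$ L_\lambda\text{ is displaceable}\iff 2\lambda_1-a(1-\lambda_2)<\lambda_2/4 . $$
The horizontal probe applies only when the left side of this inequality is negative. No potential has a critical point until it reaches $(1-\lambda_2)/2$, which is larger than $\lambda_2/4$. Thus the set of non-displaceable fibers missed by the potentials has non-empty interior. See Examples \ref{ell2} and \ref{ell3} for the details.
\end{example}

A compact toric orbifold $X$ has a canonical cover by open sets $X(x)$, indexed by the fixed points $x$, where $X(x)$ is the complement of the toric divisors not containing $x$. The paper \cite{ww} ends by asking whether every fiber that is displaceable in $X$ is displaceable in some $X(x)$.

\begin{theorem}\label{cover}
There is a smooth compact toric four-manifold $X$ with a segment of fibers that are displaceable in $X$ and non-displaceable in every $X(x)$.
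\end{theorem}

For part (a) of Theorem \ref{main} we show that two disjoint copies of $L_\lambda$ lie over disjoint circles in a fibration by symplectic spheres. This follows the method of Dimitroglou Rizell-Goodman-Ivrii \cite{dgi}, which Hind-Kerman \cite{hk} applied to pairs of tori. The holonomy then satisfies an inequality in the Hamiltonian group of the sphere, of the kind studied by Entov \cite{en}, and we test it with Lagrangian spectral invariants. That a small sphere factor can make a union of tori rigid was discovered, by different means, by Mak-Smith \cite{mak} and Polterovich-Shelukhin \cite{ps}. Part (b) is an explicit construction which applies in any toric four-orbifold, see Theorem \ref{flex}. We do not classify the fibers that are not narrow.

\section{Spectral invariants of equators}

This section contains the two-dimensional part of the obstruction. Let $S^2$ be the sphere of area $2\delta$, with moment map $\mu_2:S^2\to[0,2\delta]$ and equator $T=\{\mu_2=\delta\}$. Our convention is that $K_t$ generates $\psi^t$ if the curves $(\psi^t(y),t)$ are characteristics of $\omega+dK\wedge dt$. Let $\G$ be the product of $\R$ with the universal cover of $\operatorname{Ham}(S^2)$. A Hamiltonian $K$ defines $[K]\in\G$, consisting of its mean value and the homotopy class of its flow.

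\begin{proposition}\label{spec}
There is a function $\sigma:\G\to\R$ with the following properties.
\begin{enumerate}
\item $\sigma(g_1g_2)\le\sigma(g_1)+\sigma(g_2)$.
\item $\int_0^1\min_TK_t\,dt\le\sigma([K])\le\int_0^1\max_TK_t\,dt$.
\item If $g_1g_2g_3=1$, then $\sigma(g_1)+\sigma(g_2)+\sigma(g_3)\le\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The quantum homology of $T$ is free over $\Z_2[t^{\pm1}]$, $\deg t=-2$, on the classes $[T]$ and $\pt$, and $\pt*\pt=t[T]$, see \cite{bc}. Leclercq-Zapolsky \cite{lz} assign to each non-zero class $x$ a spectral invariant $\sigma(x;\cdot):\G\to\R$. These satisfy
$$\sigma(x*x';gg')\le\sigma(x;g)+\sigma(x';g'),\qquad \sigma(tx;g)=\sigma(x;g)-\delta ,$$
and $\sigma=\sigma([T];\cdot)$ satisfies (a) and (b). Since the quantum homology has rank one in each degree, their duality property reads $\sigma(\pt;g^{-1})=-\sigma(g)$. For (c) we have $g_3=g_2^{-1}g_1^{-1}$, so
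$$\sigma(g_3)-\delta=\sigma(\pt*\pt;g_2^{-1}g_1^{-1})\le-\sigma(g_2)-\sigma(g_1).\qedhere$$
\end{proof}

Item (c) is a three-term version of the bound on the spectral norm in Kislev-Shelukhin \cite{ks}. For $A,B\in\G$ put $D(A,B)=\sigma(A^{-1}B)$. Then $D$ is left invariant and
\begin{equation}\label{tri}
D(A,C)\le D(A,B)+D(B,C),\qquad D(A,B)+D(B,C)+D(C,A)\le\delta .
\end{equation}

\begin{definition}
Write $\phi\ge\psi$ if $\phi\psi^{-1}=[K]$ for some $K\ge0$. Say that $\psi$ {\em shifts $A$ by $c$} if $A^{-1}\psi A=[K]$, where each $K_t$ is constant on $T$ and $\int_0^1K_t|_T\,dt=c$.
\end{definition}

If $\phi\ge\psi$, then $D(\phi B,\psi B)\le0$ by Proposition \ref{spec}(b). Hence
$$D(A,\phi B)\ge D(A,\psi B),\qquad D(\phi B,A)\le D(\psi B,A).$$
If $\psi$ shifts $A$ by $c$, then $D(A,\psi A)=c=-D(\psi A,A)$. By the triangle inequality and left invariance, if $\psi$ shifts either $A$ or $B$ by $c$ then
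$$D(A,\psi B)=D(A,B)+c,\qquad D(\psi B,A)=D(B,A)-c .$$

\begin{proposition}\label{pants}
Suppose that $\psi_1$ shifts $A$ by $c$ and $\psi_2$ shifts $B$ by $c$.
\begin{enumerate}
\item There is no constant $\eps>0$ with $\psi_2\ge[\eps]\psi_1$.
\item If $\phi\ge\psi_1\psi_2$, then $D(B,\phi^nB)\ge2nc-(n-1)\delta/2$ for all $n\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Otherwise $D(A,B)+c=D(A,\psi_2B)\ge D(A,B)+c+\eps$.

(b) The rules above give
\begin{equation}\label{gain}
D(A,\phi B)\ge D(A,B)+2c,\qquad D(\phi B,A)\le D(B,A)-2c .
\end{equation}
The first of these implies $D(B,\phi B)\ge2c$. Let $\gamma=D(A,B)+D(B,A)$. By \eqref{tri} and \eqref{gain},
\begin{align*}
D(\phi B,B)&\le D(\phi B,A)+D(A,B)\le\gamma-2c,\\
D(\phi B,B)&\le\delta-D(A,\phi B)-D(B,A)\le\delta-\gamma-2c .
\end{align*}
Averaging, $D(\phi B,B)\le\delta/2-2c$. Therefore
$$2c\le D(B,\phi^nB)+D(\phi^nB,\phi B)\le D(B,\phi^nB)+(n-1)(\delta/2-2c).\qedhere$$
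\end{proof}

\section{Fibrations containing two tori}\label{fibsec}

Suppose that a narrow fiber $L=L_\lambda$ is disjoint from its image $L'$ under a compactly supported Hamiltonian isotopy of $X$. Put $c=\lambda_1$ and $\delta=\lambda_2$. Choose $H'<H$ and a smooth positive function $h'<h$ on $[0,H']$, constant near $H'$, so that $\mu_2<H'$ and $\mu_1<h'(\mu_2)$ on the support of the isotopy. Close up the disk $Y=\{|z_2|^2<H'\}$ to a sphere $S=Y\cup\{N\}$ of area $H'$, and regard $h'$ as a function on $S$. Define
$$M=\{(y,z)\in S\times\C \ | \ |z|^2\le h'(y)\},\qquad\Sigma=\{y=N\}\subset M .$$
A collar of $\partial M$, disjoint from the support, is foliated by the symplectic spheres on which $\arg z$ and $h'(y)-|z|^2$ are constant.

The group $H_2(M,L)$ has a basis of standard disks $\alpha_1,\alpha_2,\alpha_\infty$ of Maslov index two. Their boundaries are $e_1,e_2,-e_2\in H_1(L)$, and their areas are $c$, $\delta$ and $\rho=H'-\delta<\delta$. Only $\alpha_\infty$ meets $\Sigma$. We use the same notation for the corresponding classes for $L'$. A class of Maslov index two whose intersection number with $\Sigma$ is $0$, resp.\ $1$, has the form
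\begin{equation}\label{classes}
\alpha_2+m(\alpha_1-\alpha_2),\quad\text{resp.}\quad\alpha_\infty+m(\alpha_1-\alpha_2),\qquad m\in\Z .
\end{equation}
Since $c\ge2\delta$, such a class has positive area only if $m\ge0$. Its area is then at least $\delta$, resp.\ $\rho$, with equality only for $m=0$.

\begin{proposition}\label{fib}
There is a smooth fibration $\pi:M\to\Sigma$ by symplectic spheres such that
\begin{enumerate}
\item $\pi(y,z)=z$ near $\Sigma$, and the fibers in $\partial M$ are the level sets of $\arg z$;
\item $L$ and $L'$ are circle bundles over disjoint embedded circles $\Gamma,\Gamma'\subset\Sigma$;
\item each circle of these bundles bounds, in its fiber, a disk of class $\alpha_2$ disjoint from $\Sigma$.
\end{enumerate}
\end{proposition}

For one monotone torus in $S^2\times S^2$ the analogous statement is \cite[Theorem D]{dgi}. We give the argument in our setting.

We use tame almost complex structures $J$ that are the standard product structure near $\Sigma$ and make the spheres in the collar holomorphic. For any such $J$, the holomorphic spheres in the class of $S$ are the fibers of a smooth fibration of $M$. Indeed, $M$ embeds in the product of $S$ with a sphere whose area is a multiple of $H'$. The class of $S$ has minimal area there, so Gromov's theorem applies \cite{gr}, \cite[Section 9.4]{ms}, and $\partial M$ is a union of fibers. By positivity of intersections $\Sigma$ is a section.

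Near each torus choose Weinstein coordinates $(\theta,p)\in(\R/\Z)^2\times\R^2$ adapted to $e_1,e_2$, and denote by $\gamma_b$ the geodesic $\{\theta_1=b\}$. Let $f$ be a positive function, constant near $0$, with $f(x)=x$ for $x\ge1$. Near the tori set
$$J_\tau\partial_{p_i}=e^\tau f(e^\tau|p|)^{-1}\partial_{\theta_i},\qquad J_\infty\partial_{p_i}=|p|^{-1}\partial_{\theta_i}.$$
Elsewhere let $J_\tau=J_\infty$ be generic, subject to the conditions near $\Sigma$ and $\partial M$. This is neck stretching for the flat metric. The cylinders on which $\theta_1$ and $p_1$ are constant are holomorphic.

By the compactness theorem \cite{behwz}, $J_\tau$-spheres subconverge as $\tau\to\infty$ to buildings of punctured spheres, with top level in $M-(L\cup L')$ and lower levels in $\R\times T^3$ and $T^*T^2$. A top-level curve with $k$ punctures compactifies to a surface with boundary on $L\cup L'$. Its index is $k-2+\Mas$, where the Maslov index $\Mas$ is even \cite[Section 3]{dgi}. For generic $J_\infty$ the index of a simple curve is non-negative. By the Riemann-Hurwitz formula a $d$-fold cover has at least $d$ times the index of the underlying curve. So all top-level curves have $\ind\ge0$, and planes have $\ind\ge1$.

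\begin{lemma}\label{break}
The following hold for $L$, and likewise for $L'$.
\begin{enumerate}
\item The top level of any limit of $J_\tau$-fibers through a point of $\gamma_b\subset L$ consists of two embedded planes, of classes $\alpha_2$ and $\alpha_\infty$, asymptotic to the two orientations of $\gamma_b$.
\item The spaces of $J_\infty$-planes of class $\alpha_2$ and of class $\alpha_\infty$ are compact.
\end{enumerate}
\end{lemma}

\begin{proof}
None of these curves enters the collar, since they have intersection number zero with the spheres there. There are no nodes, since every closed building has area at least $H'=\delta+\rho$.

(a) The components form a tree, so $\sum(k-2)=-2$. The lower-level components have $k\ge2$, because there are no contractible geodesics. The top-level Maslov indices sum to $4$. Hence the top-level indices sum to at most $2$. The tree has at least two leaves, and these are top-level planes. So there are exactly two planes, each of Maslov index two, and all other components are cylinders.

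At most one of the planes meets $\Sigma$. By \eqref{classes} their areas sum to at least $\delta+\rho$, which is the total area. Thus they form the whole top level, and their classes are $\alpha_2$ and $\alpha_\infty$. The cylinders in $\R\times T^3$ join orbits of equal length, so they are trivial. There remains a cylinder $Z\subset T^*L$ through the given point, asymptotic to some $\gamma_{b'}$ and $\gamma_{b''}$. For $x\ne b',b''$ the set $Z\cap\{\theta_1=x\}$ is compact. So the intersection number of $Z$ with $\{\theta_1=x,\,p_1=r\}$ is independent of $r$, and it vanishes for large $r$. By positivity $Z$ misses $\{\theta_1=x\}$. Hence $\theta_1$ is constant on $Z$, and $b'=b''=b$. The planes are simple and are limits of embedded curves, so they are embedded \cite{mc:local}.

(b) For a limit of planes the same count shows that the top-level indices sum to at most $1$. So the limit contains exactly one plane, and its Maslov index is two. It can meet $\Sigma$ only if the class is $\alpha_\infty$. By \eqref{classes} it carries all of the area, and the limit is unbroken.
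\end{proof}

\begin{lemma}\label{families}
For each torus and each of the classes $\alpha_2,\alpha_\infty$ there is a smooth family of planes $u_b$, $b\in\R/\Z$, with $u_b$ asymptotic to $\gamma_b$. The four families foliate four disjoint embedded hypersurfaces.
\end{lemma}

\begin{proof}
Choose $\tau_i\to\infty$ so that the limits in Lemma \ref{break}(a) exist for all rational $b$, on both tori. Let $\mathcal C$ be the set of accumulation points of the resulting planes. By Lemma \ref{break}(b) it is compact, and for every $b$ it contains a plane of each of the four types. Distinct $J_\tau$-fibers are disjoint, and intersections persist under perturbation. So the planes in $\mathcal C$, together with the rational ones, are embedded and pairwise disjoint.

We claim that two planes $u\ne u'$ in $\mathcal C$ of the same type cannot have the same $b$. Let $s=\log|p|$, and let $\varphi$ be the angle of $p$, measured from the direction of the asymptotic orbit. For $s\le s_0\ll0$ write the planes as graphs $(s,\theta_2)\mapsto(\theta_1,\varphi)$. Siefring's formula \cite{sie} (compare its use in \cite{hl}, \cite{dgi}) gives
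$$u'-u=e^{\nu s}(\xi(\theta_2)+o(1)),\qquad\nu>0,$$
where $e^{\nu s}\xi$ is a nowhere zero solution of the linearized equation on the trivial cylinder. Allowing any real $\nu$, the solutions of this form with winding number zero span a two-dimensional space. They are the variations $(1,0)$ and $(0,e^{-s})$ of the cylinders with $\theta_1,p_1$ constant, and neither has $\nu>0$. So $u'-u$ has non-zero winding number on $\{s=s_0\}$.

On the other hand $u'$ is a limit of rational planes $u_i$ with parameters $b_i\ne b$. The difference $u_i-u$ has no zeros for $s\le s_0$ and tends to $(b_i-b,0)$ as $s\to-\infty$. Its winding number is therefore zero. Letting $i\to\infty$ gives a contradiction, and the claim follows.

Thus $\mathcal C$ consists of four continuous families $u_b$. By automatic transversality \cite[Theorem 1]{we}, an immersed plane of index one is regular even with its asymptotic orbit fixed. So the nearby planes are parametrized smoothly by $b$, in exponentially weighted norms, and the families are smooth. The normal component of $\partial_bu_b$ is a non-trivial solution of a Cauchy-Riemann equation. It has no zeros, since a zero would force nearby planes to intersect. Hence the hypersurfaces are embedded.
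\end{proof}

\begin{proof}[Proof of Proposition \ref{fib}]
Near its end $u_b$ is the graph of $(b,0)+\zeta(b,s,\theta_2)$, where $\zeta$ and its first derivatives tend uniformly to zero as $s\to-\infty$. Multiply $\zeta$ by a cutoff function of $s$ that passes from $0$ to $1$ on a unit interval far down the end. The symplectic form is homogeneous in $s$, so the new surfaces are symplectic. They still foliate disjoint embedded hypersurfaces, and near the torus they equal $\{\theta_1=b,\,p_1=0,\,\pm p_2>0\}$. So the two planes with parameter $b$ join along $\gamma_b$ to form a smooth symplectic sphere. We obtain two disjoint hypersurfaces $S^1\times S^2$, containing $L$ and $L'$ and foliated by symplectic spheres. Modify $J_\infty$ near the tori to a tame $J$ on $M$ for which these spheres are holomorphic. The resulting fibration satisfies (b) and (c).

Near $\Sigma$ its fibers are holomorphic graphs $z=G_w(y)$, where $y$ is a coordinate centered at $N$ and $G_w(0)=w$. Replace them by the graphs $z=w+\chi(y)(G_w(y)-w)$. Here $\chi$ vanishes near $0$, equals $1$ outside a small disk, and $|y||d\chi|$ is small. The new graphs are almost holomorphic, hence symplectic. They still form a fibration, because $G_w(y)$ is $C^1$-close to the identity as a function of $w$. This gives (a).
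\end{proof}

\section{Non-displaceability of narrow fibers}

It is convenient to rewrite \eqref{mid} in terms of
$$g=2\lambda_1-h(\lambda_2),\qquad g_n=\min_{j\in\Z}\ \sup_{\mu\in I}\big(n(h(\mu)-h(\lambda_2))-j(\mu-\lambda_2)\big).$$
The horizontal probe displaces $L_\lambda$ if $g<0$, while \eqref{mid} is equivalent to
\begin{equation}\label{mid2}
ng<g_n+(n-1)\beta\qquad\text{for all }n\ge1 .
\end{equation}
Let $m$ be the slope of a supporting line to $h$ at $\lambda_2$, and let $\|\cdot\|$ denote the distance to $\Z$. Concavity gives
\begin{equation}\label{gn}
0\le g_n\le\|nm\|\,\sup_{\mu\in I}|\mu-\lambda_2| .
\end{equation}

We first compare the inequalities with the potentials of \cite[Section 4]{ww}. These are finite sums $W(b)=\sum_va_vq^{d_v}e^{\langle v,b\rangle}$ over $v\in\Z^2$. The $a_v$ are units in the Novikov ring, and $d_v\ge l_v(\lambda)$, with equality for the true facets.

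\begin{proposition}\label{nocrit}
If $\lambda$ is narrow and $g<g_1$, then no potential for $L_\lambda$ has a critical point.
\end{proposition}

\begin{proof}
We have $l_{(-1,j)}(\lambda)>\lambda_1$ by hypothesis. By \eqref{gn}, $g<\lambda_2/2$. So for $n\ge2$ we have $l_{(-n,j)}(\lambda)\ge n(\lambda_1-g)>\lambda_1$. For $n\ge1$ and $(n,j)\ne(1,0)$,
$$l_{(n,j)}(\lambda)\ge n\lambda_1+|j|(H-\lambda_2)>\lambda_1 .$$
Hence the term $v=(1,0)$ is the unique term of lowest order in $\partial W/\partial b_1$, which therefore does not vanish.
\end{proof}

The following examples show that the inequalities with $n\ge2$ carry new information.

\begin{example}[Trapezoids]
Let $h$ be linear of slope $m$, and let $\lambda_2=H/2$. Then $g_n=\lambda_2\|nm\|$, and \eqref{mid2} with $\beta=\lambda_2/2$ becomes
$$g<\lambda_2\min\big(\|m\|,\ \tfrac34-\|m\|\big).$$
Indeed this is the conjunction of the cases $n=1,2$. The case $n=3$ bounds $g/\lambda_2$ by $(1+\|3m\|)/3\ge\|m\|$, and the cases $n\ge4$ give bounds of at least $3/8$. So on the center line of a long trapezoid the inequality $g<g_1$ is sharp iff $\|m\|\le3/8$.
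\end{example}

\begin{example}[Ellipsoids continued]\label{ell2}
In Example \ref{ell} we have $h(\mu)=a(1-\mu)$, $g_1=(1-\lambda_2)/2$ and $g_2=0$. Suppose that $\frac12\le\lambda_2<\frac23$ and $g\ge\lambda_2/4$. Then $2\lambda_1>a\lambda_2/2+\lambda_2/4\ge4\lambda_2$, so $\lambda$ is narrow. The case $n=2$ of \eqref{mid2} fails, and $L_\lambda$ is non-displaceable. On the triangle where also $g<(1-\lambda_2)/2$, no potential has a critical point.
\end{example}

We now turn to the proof, with the notation of Section \ref{fibsec}. Identify $Y$ with $\{\mu_2<H'\}\subset S^2$. Let $\G_Y$ be the product of $\R$ with the group of compactly supported symplectomorphisms of $Y$. A Hamiltonian $K$ on $S$ that is constant near $N$ at each time defines the element $(\int K_t(N)\,dt,\ \psi^1)$ of $\G_Y$. It also extends by constants to $S^2$. The symplectomorphism group is contractible \cite{sm}, so this extension induces a homomorphism $\G_Y\to\G$.

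Parallel transport along the symplectic orthogonals to the fibers of $\pi$ preserves area and is trivial near $\Sigma$. Fix a base point on $\partial\Sigma$, and identify its fiber with $S$ using $y$. For a based loop $\ell$ in $\Sigma$, let $\hol(\ell)\in\G_Y$ consist of the signed area enclosed by $\ell$ and the parallel transport along $\ell$. We use the same notation for its image in $\G$. Concatenation of loops corresponds to multiplication. On $\partial M$ the symplectic form is $\omega_S+dh'\wedge dt$, with $t=\arg z/2\pi$, so $\hol(\partial\Sigma)=[h']$.

\begin{lemma}\label{mono}
Let $\ell_s$, $s\in[0,1]$, be based loops such that the Jacobian of $(s,t)\mapsto\ell_s(t)$ is non-negative and not identically zero. Then $\hol(\ell_1)\ge[\eps]\hol(\ell_0)$ for some $\eps>0$.
\end{lemma}

\begin{proof}
Let $\Psi(s,t,y)$ be the parallel transport of $y$ along $\ell_s$ up to time $t$. The form $\Psi^*\omega-\omega_S$ is closed and vanishes on each slice $s=\mathrm{const}$ and on $t=0$. Hence $\Psi^*\omega=\omega_S-dG\wedge ds$, with $G=0$ at $t=0$. Then $\Psi^*\omega^2=2\,\partial_tG\ \omega_S\wedge ds\wedge dt$. So $\partial_tG$ is the product of the Jacobian with a positive function on $M$, which equals $1$ near $\Sigma$. Restricting to $t=1$ shows that the path $\psi_s=\Psi(s,1,\cdot)$ is generated by $K_s=G(s,1,\psi_s^{-1}(\cdot))\ge0$. The value $K_s(N)$ is the derivative of the enclosed area. Take $\eps=\int\min K_s\,ds$.
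\end{proof}

\begin{lemma}\label{shift}
Let $\ell$ be a loop that follows an arc to $\Gamma$ or $\Gamma'$, goes around that circle counterclockwise, and returns along the arc. Then $\hol(\ell)$ shifts some element of the image of $\G_Y$ by $c$.
\end{lemma}

\begin{proof}
Consider $\Gamma$, and let $\Delta\subset\Sigma$ be the disk it bounds. The space of embedded disks of area $\delta$ in $Y$ is contractible, by \cite{sm} and Moser's theorem. So we may trivialize $\pi$ over $\Delta$ by area-preserving maps, standard near $\Sigma$, in such a way that $L=T\times\Gamma$. Then $\omega=\omega_S+d\eta$, where $\eta$ vanishes on the fibers and is pulled back from $\Delta$ near $\Sigma$. Over $\Gamma$ write $\eta=K_t\,dt$. Then $\hol(\ell)=A[K]A^{-1}$, where $A$ is given by transport along the arc. Since $L$ is Lagrangian, $K_t$ is constant on $T$.

By Stokes' theorem $\int K_t|_T\,dt$ is the area of the disk $\{y\}\times\Delta$, for $y\in T$. This disk has Maslov index two and misses $\Sigma$, and its boundary is a section of $L\to\Gamma$. By \eqref{classes} its class is $\alpha_2\pm(\alpha_1-\alpha_2)$, so its area is $c$ or $2\delta-c\le0$. But the area equals $D(A,\hol(\ell)A)$, which is positive by Lemma \ref{mono} applied to a contraction of $\ell$. So it is $c$.
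\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
If $\Gamma$ and $\Gamma'$ were nested, Lemmas \ref{mono} and \ref{shift} would contradict Proposition \ref{pants}(a). So they bound disjoint disks. Join the disks to the base point by arcs that are otherwise disjoint. The product of the two resulting loops, in the appropriate order, can be deformed to $\partial\Sigma$ with non-negative Jacobian. By the two lemmas, $\phi=[h']$ satisfies the hypothesis of Proposition \ref{pants}(b), with $B(T)\subset Y$.

For $j\in\Z$ the Hamiltonian $j(\mu_2-\delta)$ generates a loop, so its class is central in $\G$. It vanishes on $T$, so it shifts $B$ by $0$. We may therefore replace $\phi^n$ by $[nh'-j(\mu_2-\delta)]$ without changing $D(B,\phi^nB)$. Proposition \ref{spec}(b) now gives
$$2nc-(n-1)\delta/2\le D(B,\phi^nB)\le\max_{B(T)}\big(nh'-j(\mu_2-\delta)\big)<l_{(-n,j)}(\lambda)+nc .$$
This is \eqref{mid} with $\beta=\delta/2$.
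\end{proof}

\section{Displaceability beyond the midpoint}

Let $I$ be a bounded open interval. The toric manifold with moment image $R=R(I,h)$ is
$$X_R=\{(\theta,\mu_2,z)\in\R/\Z\times I\times\C \ | \ |z|^2<h(\mu_2)\}.$$
It embeds in any toric four-orbifold whose polytope contains $R$ with the side $\mu_1=0$ on a smooth facet.

\begin{theorem}\label{flex}
Let $\lambda$ be an interior point of $R$, and let $0<2\beta\le\sup_{\mu\in I}|\mu-\lambda_2|$. If \eqref{mid} holds, and \eqref{room} holds for some integer $k$, then $L_\lambda$ is displaceable in $X_R$.
\end{theorem}

Theorem \ref{main}(b) is the case $I=(0,H)$, $\beta=\lambda_2/2$. We describe the other consequences first.

\begin{proof}[Proof of Corollary \ref{long}]
If $\lambda_1<2\lambda_2$ then $g<0$, so $L_\lambda$ is displaced by a probe and \eqref{mid2} holds. Otherwise $\lambda$ is narrow. If $\lambda_1\le\inf h$, then \eqref{room} holds with $k=0$ and Theorem \ref{main} applies. If $\lambda_1>\inf h$, then $l_{(-1,0)}(\lambda)=\sup h-\lambda_1<\lambda_1$. In this case \eqref{mid} fails and $L_\lambda$ is non-displaceable.
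\end{proof}

\begin{example}[Ellipsoids concluded]\label{ell3}
It remains to displace the fibers in Example \ref{ell} with $0\le g<\lambda_2/4$. Take $I=(0,3\lambda_2/2)$ and $\beta=\lambda_2/2$. For this interval $g_1=\lambda_2/4$, so \eqref{mid2} holds. Choose $k\le0$ with $\lambda_2/2\le\lambda_1+k\lambda_2/2<\lambda_2$. Then \eqref{room} holds at the upper end of $I$, because $\lambda_2\le a(1-3\lambda_2/2)$. It holds at the lower end because $\lambda_1\le\lambda_1-k\lambda_2\le3\lambda_1-\lambda_2\le a$.
\end{example}

\begin{example}[The weighted projective plane $\P(1,3,5)$]
The polytope has vertices $(0,0),(3,0),(0,5)$. In the integral affine coordinates $r=15-5\mu_1-3\mu_2$ and $p=6-2\mu_1-\mu_2$ it contains the region $0<p<1$, $0\le r<5p/2$. We claim that the fiber over $(r,p)=(c,b)$ is displaceable if
$$0<b\le\tfrac12,\qquad\tfrac54\le c/b<\tfrac{15}{11}.$$
Take $\beta=c/3$, $I=(b-c/3,1)$ and $k=2$. Then \eqref{room} holds and $2\beta<1-b$. Also $g=2c-5b/2<c/6=g_1=\beta/2$, which implies \eqref{mid2}. These fibers lie in the wedge at the $\Z_5$ vertex that is left undecided in \cite{ww} and \cite{abm}.
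\end{example}

To prove the theorem we construct two disjoint tori, each Hamiltonian isotopic to $L_\lambda$. The first is swept out by a moving curve in the $(\theta,\mu_2)$-annulus, which has to gain action $\lambda_1$. It borrows up to $\beta$ of this from the space occupied by the second torus. This is possible because the borrowing takes place inside a disk of area $2\beta$, which the second torus can avoid. The motion of the curve is given by a formula of Hopf-Lax type.

\begin{lemma}\label{hopf}
Let $f$ be a positive continuous concave function on $P=[p_-,p_+]$, where $p_-<0<p_+$. Suppose that $0<c'-\beta<f(0)$ and that
$$\max_{p\in P}\,(nf(p)+jp)>nc'-(n-1)\beta\qquad\text{for all }n\ge1,\ j\in\Z .$$
Then there is a Lipschitz function $u$ on $\R/\Z\times[0,1]$ such that
\begin{enumerate}
\item its gradient lies almost everywhere in $\Omega=\{(p,r) \ | \ p\in P,\ 0\le r\le f(p)\}$;
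\item the function $w=c'+u(\cdot,0)-u(\cdot,1)$ satisfies $w(0)=0$ and $0\le w\le\beta$, and has total variation at most $2\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge0$ let $E(\xi,t)=\max_{p\in P}(p\xi+tf(p))$. Define
$$u_0(\theta,t)=\min_{n\ge0,\ j\in\Z}\big(E(\theta+j,t+n)-n(c'-\beta)\big).$$
We have $E(\xi,t)\ge tf(0)$ and $E(\xi,t)\ge|\xi|\min|p_\pm|$, so only finitely many terms contribute. Thus $u_0$ satisfies (a). The terms with $n=0$ at $t=0$ give the function $d(\theta)=\min(p_+\theta,\,p_-(\theta-1))$, $\theta\in[0,1]$. The remaining terms give $u_0(\theta,1)-(c'-\beta)$. Hence
$$w_0:=c'+u_0(\cdot,0)-u_0(\cdot,1)=\min\big(c'+d-u_0(\cdot,1),\ \beta\big).$$
The slope of $d$ is first $p_+$ and then $p_-$, while the slopes of $u_0(\cdot,1)$ lie in $P$. So on $[0,1]$ the function $w_0$ is first non-decreasing and then non-increasing. The hypothesis says that $u_0(0,1)>c'$, that is, $w_0(0)<0$.

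Let $u=su_0+(1-s)(c'-\beta)t$. It satisfies (a) by convexity, and $w=sw_0+(1-s)\beta$. Choose $s\in(0,1)$ so that $w(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flex}]
Write $c=\lambda_1$, $p=\mu_2-\lambda_2$ and $e(p)=c+kp$, and regard $h$ as a function of $p$.

{\em Step 1: Margins.} We have $g<\beta$. For otherwise \eqref{mid2} gives $g_n>\beta$ for all $n$, whereas $\inf g_n=0$ by \eqref{gn}. So \eqref{mid2} holds for large $n$ whatever the value of $g_n\ge0$, and only finitely many of the inequalities \eqref{mid} matter. We may therefore decrease $\beta$ slightly, and replace the range of $p$ by a compact subinterval $P=[p_-,p_+]$ with $p_-<0<p_+$, keeping \eqref{mid} and arranging $2\beta<\max|p_\pm|$.

Let $P'\supset P$ be a slightly larger open interval, with closure inside the original range. The concave function $h-e$ is non-negative by \eqref{room}, and positive at $0$. So it is positive on the closure of $P'$. For small $\eps>0$, put $f=h-e-13\eps$ and $c'=c-4\eps$. Then $f>0$ and $e>\beta+\eps$ on $P'$, and the hypotheses of Lemma \ref{hopf} hold. Let $u$ and $w$ be given by that lemma.

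{\em Step 2: A model domain.} Use polar coordinates $r\ge0$, $t\in\R/4\Z$ on the plane, with area form $dr\wedge dt$. Let $a:\R/4\Z\to[0,1]$ be smooth, supported in $(-\frac14,\frac54)$, equal to $1$ near $[0,1]$, and of integral close to $1$. Define
$$h_t(p)=a(t)f(p)+a(t-2)e(p)+3\eps,$$
and let $X'$ be the set of $(\theta,p,r,t)$ with $p\in P'$ and $r<h_t(p)$, with the form $d(p\,d\theta+r\,dt)$.

For each $p$ in the closure of $P'$, the disk $\{r\le h_t(p)\}$ has area less than $h(p)$. By Moser's theorem it can be moved into $\{|z|^2<h(p)\}$ by a Hamiltonian on the plane depending smoothly on $p$. Viewed as a function of all four variables, this Hamiltonian gives an embedding $X'\to X_R$ that preserves $p$ and commutes with rotation of $\theta$. Call a torus {\em standard} if it is the product of the circle $\{p=0\}$ with an embedded circle in the plane enclosing area $c$. The embedding takes standard tori to standard tori, and those in $X_R$ are Hamiltonian isotopic to $L_\lambda$. So it suffices to find disjoint tori $L_1,L_2\subset X'$, each Hamiltonian isotopic in $X'$ to a standard one.

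{\em Step 3: The first torus.} Extend $u$ to a continuous function $U$ on $\R/\Z\times\R$ by setting $\partial_tU=w$ for $t\in[2,3]$, setting $\partial_tU=0$ for $t\in[1,2]\cup[3,4]$, and requiring $U(\theta,t+4)=U(\theta,t)+c'$. Mollify $U$ by a product kernel of very small support, and add $\eps t$. The result $F$ satisfies $F(\theta,t+4)=F(\theta,t)+c$. For $\frac54<t<\frac{15}4$ it has the form
$$F=u_1(\theta)+\tau(t)w_1(\theta)+\eps t .$$
Here $u_1$ and $w_1$ are mollifications of $u(\cdot,1)$ and $w$, with $w_1(0)<\eps$. The function $\tau$ increases from $0$ to $1$, and $0\le\tau'(t)\le a(t-2)$.

Since $\Omega$ is convex and $w_1\le\beta<e$, we have $\partial_\theta F\in P$ and $\eps\le\partial_tF<h_t(\partial_\theta F)$ everywhere. So
$$L_1=\{p=\partial_\theta F,\ r=\partial_tF\}$$
is a Lagrangian torus in $X'$. Choose $F_0(t)$ with $0<F_0'(t)<h_t(0)$ and $F_0(t+4)=F_0(t)+c$. Each $h_t$ is concave. So linear interpolation from $F$ to $F_0$ gives an exact Lagrangian isotopy in $X'$ from $L_1$ to a standard torus.

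{\em Step 4: The second torus.} Consider the set
$$Z=\{(\theta,\ u_1'(\theta)+sw_1'(\theta)) \ | \ w_1(\theta)\ge\eps,\ 0\le s\le1\}\subset\R/\Z\times P .$$
It lies between two graphs over an arc that avoids $\theta=0$. The area between the graphs is at most $\int|w_1'|\le2\beta$. So $Z$ is contained in a closed disk in $\R/\Z\times P'$ of area less than $\max|p_\pm|$. Hence there is an embedded essential circle $C\subset\R/\Z\times P'$, disjoint from $Z$, with $\int_Cp\,d\theta=0$: we keep the disk on the side of $C$ that is to have the larger area.

In the rectangle $\frac32\le t\le\frac72$, $2\eps\le r\le\frac52\eps$, choose a smooth convex curve $\gamma$ containing the segment $r=\frac52\eps$, $\frac74\le t\le\frac{13}4$. It encloses an area $\eta\le\eps$. Define $L_2$ from $C\times\gamma$ by replacing the part over this segment with the points
\begin{equation}\label{top}
\big(\theta-k\tau(t),\ p,\ \tfrac52\eps+\tau'(t)(e(p)-\eta),\ t\big),\qquad(\theta,p)\in C .
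\end{equation}
Since $k$ is an integer, $L_2$ is a smooth torus. It is embedded and lies in $X'$. On the piece \eqref{top} the form $p\,d\theta+r\,dt$ pulls back to $p\,d\theta+(\frac52\eps+(c-\eta)\tau')\,dt$. Thus $L_2$ is Lagrangian, with periods $0$ and $c$. Deform $C$ to $\{p=0\}$ through essential circles with $\int p\,d\theta=0$. This gives an exact Lagrangian isotopy in $X'$ from $L_2$ to a standard torus.

{\em Step 5: Disjointness.} For $\frac32\le t\le\frac72$ the points of $L_1$ have $r=\eps+\tau'(t)w_1(\theta)$. This is less than the $r$-coordinate in \eqref{top}, because $w_1\le\beta<e-\eta$. The remaining points of $L_2$ lie over $C$ and have $r\ge2\eps$. But a point of $L_1$ with $r\ge2\eps$ has $w_1(\theta)\ge\eps$, and so lies over $Z$. Hence $L_1\cap L_2=\emptyset$.
\end{proof}

\section{The canonical cover}

The obstruction of Theorem \ref{main} needs the tori to avoid the divisors over the far end of the probe. We show that it can be lost when those divisors are put back.

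Recall the symmetric extended probes of \cite[Section 2]{abm}. Let $Q$ be a segment of primitive direction $v_Q$, running from the interior of a facet $\{l=0\}$ to the interior of a facet $\{l'=0\}$ and integrally transverse to both. Let $A_Q(\mu)=\mu+(l'(\mu)-l(\mu))v_Q$. Suppose that a probe $P$ ends at an interior point $\mu$ of $Q$. Let $P'$ be a segment in the polytope starting at $A_Q(\mu)$, whose direction is the image of that of $P$ under the linear part of $A_Q$. Abreu, Borman and McDuff prove that the fiber over an interior point of $P$ is displaceable if its affine distance from the start of $P$ is less than half the sum of the lengths of $P$ and $P'$.

\begin{proof}[Proof of Theorem \ref{cover}]
Let $X$ be the two-point blow-up of $S^2\times S^2$ whose polytope is given by
$$0\le\mu_1\le48,\qquad0\le\mu_2\le16,\qquad\mu_1-\mu_2\le40,\qquad2\mu_1-\mu_2\le81 .$$
The vertices are $(0,0)$, $(40,0)$, $(41,1)$, $(48,15)$, $(48,16)$ and $(0,16)$, and all are smooth. Let $\lambda=(c,8)$ with $93/4\le c<24$.

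Let $Q$ be the vertical segment $\mu_1=81/2$, which joins the facets $\mu_1-\mu_2=40$ and $\mu_2=16$. The horizontal probe through $\lambda$ meets it at $(81/2,8)$. The continuation starts at $(81/2,17/2)$ in the direction $(1,1)$, and may end arbitrarily close to $(48,16)$. The total length is then arbitrarily close to $48>2c$. So $L_\lambda$ is displaceable in $X$.

Suppose that the fixed point $x$ lies over $(0,0)$. Then $X(x)$ is a convex toric domain with $H=16$, and $\lambda$ is narrow. For $v=(-2,1)$ and $\beta=4$ the inequality \eqref{mid} reads $(89-2c)-4>2(c-4)$, that is, $c<93/4$. It fails, so $L_\lambda$ is non-displaceable in $X(x)$ by Theorem \ref{main}(a). The same argument applies to the vertex $(0,16)$, after the reflection $\mu_2\mapsto16-\mu_2$.

For the other four fixed points, $X(x)$ lies over $\mu_1>0$. So it is an open subset of the toric manifold $X^+$ obtained by replacing $\mu_1\ge0$ with $\mu_1\ge2c-48$. In the variables $y_i=e^{b_i}$, the potential of $L_\lambda$ in $X^+$ is
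$$W=q^8(y_2+y_2^{-1})+q^{48-c}(y_1+y_1^{-1}+y_1^{-1}y_2)+q^{89-2c}y_1^{-2}y_2 .$$
The leading-order critical point equations are $y_1=(1+y_2)/y_1$ and $y_2=1/y_2$. They have the non-degenerate solution $(\sqrt2,1)$, which lifts to a critical point of $W$ by Hensel's lemma. By \cite[Theorem 1.1]{ww}, a fiber whose potential has a critical point is non-displaceable. So $L_\lambda$ is non-displaceable in $X^+$, and hence in $X(x)$.
\end{proof}

Hypothesis \eqref{room} enters only through the construction of the two tori. In Example \ref{ell3} it forced us to cut off the tip of the ellipsoid. We do not know whether it reflects a further obstruction.

\begin{question}
Is every narrow fiber of a convex toric domain that satisfies \eqref{mid} with $\beta=\lambda_2/2$ displaceable?
\end{question}

\end{document}
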